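# A short proof that blow-up points of the scalar-flat boundary Yamabe problem are umbilic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almaraz proved that, in dimensions $n\ge7$, solutions of the scalar-flat boundary Yamabe equation can blow up only at umbilic points. The solution set is therefore compact when the boundary has no umbilic point. We give a short proof, valid for $n\ge5$, which follows one bubble out to one stopping radius and uses the Pohozaev identity once. It needs no theory of isolated or isolated simple blow-up points, no construction of a correction term, and no refined pointwise estimates.

## 1. Introduction

Let $(M^n,g)$ be a smooth compact connected Riemannian manifold with boundary. Denote by $\nu$ the inward unit normal, by $h_g$ the averaged mean curvature, and by $\pi_g$ the trace-free second fundamental form. Put $c_n=\frac{n-2}{4(n-1)}$ and $p_*=\frac n{n-2}$. Fix $K>0$ and $\gamma_0>0$. We consider smooth positive solutions of

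$$
\begin{cases}
\Delta_gu=c_n\,\mathrm{Scal}_g\,u&\text{in }M,\\
-\partial_\nu u+\frac{n-2}2h_gu=Ku^p&\text{on }\partial M,
\end{cases}
\qquad 1+\gamma_0\le p\le p_*. \tag{1}
$$

For $p=p_*$ this is Escobar's problem [6]. The Sobolev quotient $Q(M,\partial M)$ is the infimum of

$$
\mathcal E(u)=\int_M\big(|\nabla u|^2+c_n\mathrm{Scal}_gu^2\big)+\frac{n-2}2\int_{\partial M}h_gu^2
$$

over functions of unit norm in $L^{p_*+1}(\partial M)$. Solutions satisfy $\mathcal E(u)=K\int_{\partial M}u^{p+1}$, so $K>0$ is no restriction when $Q(M,\partial M)>0$.

**Theorem 1.** *Let $n\ge5$, and let $u_i$ solve (1) with exponents $p_i$. If $x_i\in\partial M$, $x_i\to x_0$ and $u_i(x_i)\to\infty$, then $\pi_g(x_0)=0$.*

**Theorem 2.** *Let $n\ge5$ and $Q(M,\partial M)>0$, and suppose that $\pi_g$ vanishes nowhere. For each $0<\alpha<1$ there is $C$, independent of $p$, such that all solutions of (1) satisfy $C^{-1}\le u\le C$ and $\|u\|_{C^{2,\alpha}(M)}\le C$.*

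### Previous results

For $n\ge7$ these are Theorems 1.1 and 1.2 of Almaraz [1]. His Theorem 1.1 also assumes that $Q(M,\partial M)>0$ and that the $x_i$ are local maxima.

For manifolds of positive type that are not conformal to the ball, compactness was proved by:

- Felli and Ould Ahmedou [7], for locally conformally flat manifolds with umbilic boundary;
- Almaraz, de Queiroz and Wang [2], for $n=3$;
- Kim, Musso and Wei [14], for $n=4,5$, and for $n=6$ when $\pi_g$ vanishes nowhere;
- Gong, Kim, Musso and Wei [10], for $p=p_*$ and $n\le14$, or $n\le21$ if the boundary is umbilic. These ranges are sharp [9].

The proofs in [1, 10, 14] follow Schoen's scheme, as developed in [13]. One selects all the bubbles and estimates the solution near an *isolated simple* blow-up point. One then constructs a correction to the bubble, estimates the remainder, and derives a Pohozaev sign condition. Two further blow-up arguments show that isolated points are simple and that bubbles do not accumulate.

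Mukherjee and Sarkar [19] work in the energy space. For $n\ge5$ they compute the exact quadratic coefficient of the reduced energy and prove that blow-up points are umbilic. They assume that the energy tends to that of one bubble, which excludes clusters and towers of bubbles.

### What is new

The contribution of this paper is the proof. It assumes no energy bound and replaces the scheme above by two observations.

1. **One bubble suffices.** We choose a bubble of scale $\varepsilon$ that is nearly the highest in a ball of radius $\varepsilon^{1/4}$. We follow the solution until it first reaches twice the bubble, but never beyond the rescaled radius $\varepsilon^{-2/(n-2)}$. The sharp upper bound then holds by definition. A barrier gives the sign of the Pohozaev boundary term.
2. **A weak limit suffices.** The Pohozaev identity sees the remainder only through a bounded linear functional on the energy space. So we normalize the remainder and pass to a weak limit, without first estimating its size.

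Apart from textbook material we use two facts, which the earlier proofs also use. Write $y=(x,t)\in\mathbb R^n_+=\mathbb R^{n-1}\times[0,\infty)$.

**Liouville theorem** (Hu [12], Li–Zhu [16]). *Let $1<p\le p_*$. If $U>0$ is harmonic in $\mathbb R^n_+$ and $-\partial_tU=(n-2)U^p$ on $t=0$, then $p=p_*$ and $U$ is one of the bubbles*

$$
U_{\lambda,\xi}=\Big(\frac{\lambda}{|x-\xi|^2+(t+\lambda)^2}\Big)^{\frac{n-2}2},\qquad\lambda>0,\ \xi\in\mathbb R^{n-1}.
$$

**Linear estimates** ([11, Lemma A.1], [8, Chapters 6 and 8]). *Consider positive solutions of $\operatorname{div}(a\nabla v)=bv$ with $-(a\nabla v)_n=\omega v$ on $t=0$. They satisfy local Harnack and Hölder estimates up to $t=0$, with constants depending only on the domains, the ellipticity of $a$, and $L^\infty$ bounds for $a,b,\omega$. For smoother data the Schauder estimates hold.*

Several ideas are borrowed. The use of the Pohozaev identity is Schoen's. The stopping radius is a variant of the radius of influence of a bubble (cf. Druet [5]), and sharp comparison with the bubble by the maximum principle appears in Li–Zhang [15]. Projection onto the nearest bubble goes back to Bahri–Coron [3]. Lemma 1 is a low-order variant of Marques's conformal Fermi coordinates [17], and Lemma 3 is the standard doubling lemma (cf. [20]). The factor $n-6$ and the use of the Steklov gap in Section 3 are as in [1]. All five lemmas are proved below.

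**Notation.** Set $B_r=\{y\in\mathbb R^n_+:|y|\le r\}$, $S_r=\{y\in\mathbb R^n_+:|y|=r\}$ and $D_r=B_r\cap\{t=0\}$. The symbols $\int$ and $\int_\partial$ denote integrals over $\mathbb R^n_+$ and its boundary. The indices $j,l$ are tangential and are summed when repeated. Tangential matrices are extended by zero to $n\times n$ matrices.

Multiplying $u$ by $(K/(n-2))^{1/(p-1)}$, which is bounded above and below, we assume that $K=n-2$.

## 2. Three elementary lemmas

A conformal change whose factor equals $1$ on $\partial M$ preserves the form of (1), the boundary values of $u$, and $\pi_g$.

**Lemma 1 (coordinates).** *After one such conformal change, every $q\in\partial M$ is the centre of a chart $z=(x,t)\in B_{r_0}$ in which (1) reads*

$$
\operatorname{div}(A\nabla u)=Vu\ \text{ in }B_{r_0},\qquad-\partial_tu=(n-2)u^p\ \text{ on }D_{r_0}.
$$

*Here $A$ is symmetric, $Ae_n=e_n$ on $t=0$, and*

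$$
A=I+2t\pi+2t^2\pi^2+T(z)+O(|z|^3),\qquad V(0)=-c_n\big(\partial_j\partial_lT_{jl}+|\pi|^2\big), \tag{2}
$$

*where $\pi=\pi_g(q)$ and $T$ is a symmetric trace-free tangential matrix of homogeneous quadratic polynomials. The radius $r_0$ and the bounds on $A$, $V$ and their derivatives are uniform in $q$.*

*Proof.* In a collar write $g=dt^2+\gamma_t$. Take a conformal factor $\zeta^{4/(n-2)}$ with $\zeta=1+\zeta_1(x)t+\zeta_2(x)t^2$ near $\partial M$. The new mean curvature is $h_g-\frac2{n-2}\zeta_1$. The new scalar curvature along $\partial M$ is $-2\zeta_2/c_n$ plus terms independent of $\zeta_2$. We may therefore arrange that

$$
h_g=0,\qquad\mathrm{Scal}_g=\mathrm{Scal}_{\gamma_0}-|\pi_g|^2\qquad\text{on }\partial M.
$$

In the collar of this new metric let $\ell=\frac12\log(\det\gamma_t/\det\gamma_0)$. At $t=0$ we have $\partial_t\gamma_t=-2\pi_g$ and $\partial_t\ell=0$. The Gauss and Riccati equations give $\mathrm{Scal}_g=\mathrm{Scal}_{\gamma_0}-2\partial_t^2\ell-|\pi_g|^2$ there. Hence $\ell=O(t^3)$.

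Take normal coordinates for $\gamma_0$ at $q$, and replace $x_1$ by

$$
\int_0^{x_1}\sqrt{\det\gamma_0}\,(s,x_2,\dots,x_{n-1})\,ds=x_1+O(|x|^3).
$$

Now $\det\gamma_0\equiv1$ and $\gamma_0=I+O(|x|^2)$. The matrix $\log\gamma_t^{-1}$ has trace $-2\ell$, so it equals $2t\pi+T+O(|z|^3)$ with $\operatorname{tr}T=0$.

Put $A=e^\ell g^{-1}$ and $V=c_ne^\ell\,\mathrm{Scal}_g$. Exponentiating gives the expansion of $A$. Since $\gamma_0=I-T(x,0)+O(|x|^3)$, we have $\mathrm{Scal}_{\gamma_0}(q)=-\partial_j\partial_lT_{jl}$, which gives $V(0)$. The construction depends smoothly on a point of the compact orthonormal frame bundle of $\partial M$, so it is uniform. ∎

We use this metric and these charts from now on. We take $r_0\le1$ so small that Riemannian and coordinate distances agree within a factor $2$.

**Lemma 2 (lower bound).** *There is $k\ge1/r_0$ such that every solution satisfies, in each of these charts,*

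$$
u(z)\ge\Big(\min_{S_r}u\Big)\Big(\frac r{|z|}\Big)^{n-2}(1-k|z|)\qquad\text{for }0<r\le|z|\le1/k.
$$

*Proof.* Let $\Gamma=|z|^{2-n}-k|z|^{3-n}$, so that $\Delta\Gamma=k(n-3)|z|^{1-n}$. For $|z|\le1/k$ we get

$$
\operatorname{div}(A\nabla\Gamma)-V\Gamma\ge\big(k(n-3)-C\big)|z|^{1-n},
$$

with $C$ independent of $k$. Fix $k$ so that the right side is positive. Then $f=\Gamma/u$ satisfies $\operatorname{div}(u^2A\nabla f)>0$. Also $\partial_tf=(n-2)u^{p-2}\Gamma>0$ where $t=0$ and $|z|<1/k$, and $f=0$ on $S_{1/k}$. So the maximum of $f$ over $r\le|z|\le1/k$ is attained on $S_r$, where $f\le r^{2-n}/\min_{S_r}u$. ∎

**Lemma 3 (doubling).** *Let $F>0$ be continuous on $\partial M$. Within distance $2/F(q_0)$ of any $q_0\in\partial M$ there is $q\in\partial M$ such that $F(q)\ge F(q_0)$, and $F\le2F(q)$ at all boundary points within distance $1/F(q)$ of $q$.*

*Proof.* If $q_0$ fails, move a distance at most $1/F(q_0)$ to a point where $F$ is more than twice as large, and repeat. The process stops because $F$ is bounded. The steps sum to at most $2/F(q_0)$. ∎

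## 3. The linearized problem

Fix a bubble $U=U_{\lambda_0,\xi_0}$. Let $\mathcal D$ be the completion of $C_c^\infty(\mathbb R^n_+)$ in the norm $\|\varphi\|=\|\nabla\varphi\|_{L^2}$; functions need not vanish on $t=0$. This space embeds in $L^{2n/(n-2)}(\mathbb R^n_+)$, and its traces lie in $L^{p_*+1}(\mathbb R^{n-1})$. Define

$$
J(w,\varphi)=\int\nabla w\cdot\nabla\varphi-n\int_\partial U^{\frac2{n-2}}w\varphi .
$$

Let $\mathcal T$ be the $n$-dimensional span of $\partial_\lambda U_{\lambda,\xi}$ and $\partial_{\xi_j}U_{\lambda,\xi}$ at $(\lambda_0,\xi_0)$. Differentiating the bubble equation shows that $\mathcal T\subset\ker J$.

**Lemma 4.** *If $J(w,U)=0$, then $J(w,w)\ge0$, with equality only for $w\in\mathcal T$. If $w_i\rightharpoonup0$ in $\mathcal D$, then $J(w_i,w_i)=\|w_i\|^2+o(1)$.*

*Proof.* Inversion about $(\xi_0,-\lambda_0)$ identifies $(\mathbb R^n_+,U^{4/(n-2)}|dy|^2)$ with a Euclidean ball $\mathbb B$ of radius $\frac12$, minus one boundary point. For $w=Uf$, integration by parts gives

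$$
\|w\|^2=\int_{\mathbb B}|\nabla f|^2+(n-2)\int_{\partial\mathbb B}f^2,\qquad J(w,w)=\int_{\mathbb B}|\nabla f|^2-2\int_{\partial\mathbb B}f^2 .
$$

The second assertion follows because the trace map $H^1(\mathbb B)\to L^2(\partial\mathbb B)$ is compact.

The condition $J(w,U)=0$ says that $\int_{\partial\mathbb B}f=0$. The Steklov eigenfunctions of $\mathbb B$ are the homogeneous harmonic polynomials, with eigenvalues $0,2,4,\dots$. So $J(w,w)\ge0$, with equality only for linear $f$. The linear functions form a space of dimension $n$, which must therefore correspond to $\mathcal T$. ∎

Let $n\ge5$, so that $U$ and $|y|\,|\nabla U|$ belong to $L^2$. For $\pi$ and $T$ as in (2), define a bounded functional $\Lambda$ on $\mathcal D$ and a number $\kappa$ by

$$
\Lambda(\varphi)=2\int t\,\pi\nabla U\cdot\nabla\varphi,
$$

$$
\kappa=\int\Big[(2t^2\pi^2+T)\nabla U\cdot\nabla U-c_n\big(\partial_j\partial_lT_{jl}+|\pi|^2\big)U^2\Big].
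$$

**Lemma 5.** *Let $\pi\ne0$. Suppose that $w\in\mathcal D$ and $\alpha\in\mathbb R$ satisfy $J(w,\cdot)=-\alpha\Lambda$ and $J(w,w)\le\alpha^2\kappa$. Then $\alpha=0$ and $w\in\mathcal T$.*

*Proof.* Since $U$ is radial in $x-\xi_0$ and $\pi$ is trace-free, $\Lambda(U)=0$. Hence $J(w,U)=0$. By Lemma 4, $J(w,w)\ge0$, and it suffices to show that $\alpha=0$.

Direct differentiation shows that $\partial_jU\partial_lU-c_n\partial_j\partial_l(U^2)$ is a multiple of $\delta_{jl}$ (cf. Brendle [4]). So the two terms of $\kappa$ containing $T$ cancel after integration by parts in $x$.

The unitary Fourier transform in $x$ of the harmonic function $U$ satisfies $\hat U(\eta,t)=e^{-s}\hat U(\eta,0)$, where $s=t|\eta|$. Therefore

$$
\int_0^\infty s^d|\hat U|^2\,dt=\frac{d!}{2^d}\int_0^\infty|\hat U|^2\,dt\qquad(d=0,1,2,\dots). \tag{3}
$$

The case $d=2$ gives $\int2t^2|\nabla_xU|^2=\int U^2$. By radial symmetry,

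$$
\kappa=\Big(\frac1{n-1}-c_n\Big)|\pi|^2\int U^2=\frac{6-n}{4(n-1)}\,|\pi|^2\int U^2 .
$$

For $n\ge7$ this is negative, so $\alpha=0$.

The rest of the proof is needed only for $n=5,6$. In the spirit of [18, 14] we use a test function, namely

$$
\varphi(x,t)=t^2\int_t^\infty\pi_{jl}\,\partial_j\partial_lU(x,t')\,dt'.
$$

It satisfies $|\varphi|+(1+|y|)|\nabla\varphi|\le C(1+|y|)^{3-n}$, so $\varphi\in\mathcal D$. It vanishes on $t=0$, so $J(\varphi,U)=0$ and $J(\varphi,\varphi)=\|\varphi\|^2$.

Put $\theta=\pi_{jl}\eta_j\eta_l/|\eta|^2$, so that $\hat\varphi=-\theta s^2\hat U/|\eta|$. Averaging $\theta^2$ over spheres gives

$$
\Theta:=\iint\theta^2|\hat U|^2\,d\eta\,dt=\frac{2|\pi|^2}{n^2-1}\int U^2 .
$$

By (3),

$$
\Lambda(\varphi)=-2\iint\theta^2s^3|\hat U|^2=-\tfrac32\Theta,\qquad\|\varphi\|^2=\iint\theta^2\big(s^4+(2s-s^2)^2\big)|\hat U|^2=2\Theta .
$$

By Lemma 4, the Cauchy–Schwarz inequality for $J$ applies to $w$ and $\varphi$. It gives $J(w,w)\ge\frac98\alpha^2\Theta$. Hence

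$$
0\ge J(w,w)-\alpha^2\kappa\ge\alpha^2\,\frac{n^2-5n+3}{4(n^2-1)}\,|\pi|^2\int U^2,
$$

and again $\alpha=0$. ∎

## 4. Proof of Theorem 1

Suppose that $\pi_g(x_0)\ne0$. We pass to subsequences freely and usually omit the index $i$. Unless stated otherwise, limits refer to $i\to\infty$. The constants $c,C>0$ do not depend on $i$.

### Step 1. The bubble and the stopping radius

Apply Lemma 3 to $F=u^{(p-1)/4}$ at $x_i$. We obtain points $q\to x_0$ such that $\varepsilon:=u(q)^{1-p}\to0$ and

$$
u^{p-1}\le16/\varepsilon\quad\text{at boundary points within distance }\varepsilon^{1/4}\text{ of }q. \tag{4}
$$

Work in the chart centred at $q$. We may assume that its Taylor coefficients in (2) converge: $\pi_i\to\pi\neq0$ and $T_i\to T$. Put

$$
v(y)=\frac{u(\varepsilon y)}{u(q)},\qquad a(y)=A(\varepsilon y),\qquad b(y)=\varepsilon^2V(\varepsilon y).
$$

Then $v(0)=1$ and

$$
\operatorname{div}(a\nabla v)=bv,\qquad-\partial_tv=(n-2)v^p\ \text{ on }t=0. \tag{5}
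$$

By (4), the linear estimates and the Liouville theorem, $\tau:=p_*-p\to0$ and $v$ converges in $C^1_{\rm loc}$ to a bubble $U=U_{\lambda_0,\xi_0}$. We use Section 3 with these $U,\pi,T$. Write $\mu=\lambda_0^{(n-2)/2}$, so that $U\sim\mu|y|^{2-n}$ at infinity.

Define

$$
R=\max\big\{r\le\varepsilon^{-2/(n-2)}:\ v\le2U\text{ on }B_r\big\},\qquad\sigma=R^{-(n-2)/2}.
$$

Then $R\to\infty$ and $\varepsilon\le\sigma\to0$. Since $n\ge5$, also $\varepsilon R\le\varepsilon^{1/3}$. As $\tau\to0$, we have $v^{p-1}\le C(1+|y|)^{-3/2}$ on $B_R$. Elliptic estimates on rescaled half-annuli therefore give

$$
v+(1+|y|)|\nabla v|\le C(1+|y|)^{2-n}\quad\text{on }B_{R/2}. \tag{6}
$$

### Step 2. The solution at the stopping radius

**Claim.** *The functions $W_i(y)=R^{n-2}v(Ry)$ converge in $C^1_{\rm loc}(\{0<|y|<1,\ t\ge0\})$ to*

$$
W=\mu|y|^{2-n}+H,
$$

*where $H\ge0$ is harmonic in the unit ball of $\mathbb R^n$ and even in $t$. Moreover,*

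$$
\text{either }\ \sigma=\varepsilon\text{ for all }i,\qquad\text{or }\ H(0)>0. \tag{7}
$$

We have $W_i\le C|y|^{2-n}$ on $B_1$, and

$$
\operatorname{div}\big(A(\varepsilon Ry)\nabla W_i\big)=(\varepsilon R)^2V(\varepsilon Ry)W_i,\qquad-\partial_tW_i=(n-2)R\,v(Ry)^{p-1}W_i. \tag{8}
$$

The coefficient $Rv(Ry)^{p-1}$ is $O(R^{-1/2}|y|^{-3/2})$ on $D_1$. So a subsequence converges to a nonnegative harmonic function $W$ with $\partial_tW=0$ on $t=0$. By reflection and Bôcher's theorem, $W=\mu'|y|^{2-n}+H$ with $H$ harmonic and even.

To find $\mu'$, integrate (5) over $B_{R/2}$:

$$
-\int_{S_{R/2}}a\nabla v\cdot\frac y{|y|}=(n-2)\int_{D_{R/2}}v^p+O(\varepsilon^2R^2).
$$

The left side tends to $(n-2)|S_1|\mu'$. By dominated convergence the right side tends to $(n-2)\int_\partial U^{p_*}$, which equals $(n-2)|S_1|\mu$ by the same identity for $U$. Thus $\mu'=\mu$.

Next apply Lemma 2 with $r=\varepsilon\rho$, where $\rho$ is fixed. In the limit, $W(y)\ge\rho^{n-2}(\min_{S_\rho}U)|y|^{2-n}$. Letting $\rho\to\infty$ gives $H\ge0$.

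To prove (7), we first show that no second bubble lies at the stopping radius. Precisely, for some $\delta>0$ and along a subsequence,

$$
Rv(Ry)^{p-1}\le C\quad\text{on }D_{1+\delta}\setminus D_1. \tag{9}
$$

If not, a diagonal argument gives boundary points $y_i\to y_*$ with $|y_*|=1$ and $Rv(Ry_i)^{p-1}\to\infty$. This means that $u(\varepsilon Ry_i)^{1-p}=o(\varepsilon R)$. Apply Lemma 3 to $F=u^{p-1}$ at $\varepsilon Ry_i$. We obtain a point $q'$ with coordinates $\varepsilon R(y_*+o(1))$ such that $\varepsilon':=u(q')^{1-p}=o(\varepsilon R)$, and $u^{p-1}\le2/\varepsilon'$ at boundary points within distance $\varepsilon'$ of $q'$.

Since $\varepsilon R\le\varepsilon^{1/3}$, the bound (4) applies at $q'$ and gives $\varepsilon'\ge\varepsilon/16$. The exponent $n-2-\frac1{p-1}$ tends to $\frac{n-2}2>0$, so

$$
u(q')(\varepsilon')^{n-2}=(\varepsilon')^{n-2-\frac1{p-1}}\ge c\,\varepsilon^{n-2-\frac1{p-1}}=c\,u(q)\varepsilon^{n-2}.
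$$

By the Harnack inequality at scale $\varepsilon'$, we have $u\ge c\,u(q')$ on $S_{\varepsilon'/4}$ in the chart centred at $q'$. Lemma 2 in that chart now gives

$$
u\ge c\,u(q)\,\varepsilon^{n-2}\operatorname{dist}(\cdot,q')^{2-n}\qquad\text{where }\varepsilon'\le\operatorname{dist}(\cdot,q')\le\frac1{4k}.
$$

In the limit, $W(y)\ge c|y-y_*|^{2-n}$ for $0<|y|<1$. This contradicts $W\le C|y|^{2-n}$ as $y\to y_*$, and proves (9).

By (9), the coefficients of (8) are bounded on $\frac14\le|y|\le1+\delta$. The Harnack and Hölder estimates make the $W_i$ equicontinuous on the closed set $\frac12\le|y|\le1$. If $\sigma\ne\varepsilon$, then $R<\varepsilon^{-2/(n-2)}$, so $v=2U$ at some point of $S_R$. The corresponding values of $W_i$ tend to $2\mu$, so $H\not\equiv0$ by equicontinuity. The strong maximum principle gives $H(0)>0$, and the Claim is proved.

### Step 3. The remainder

Let $\chi$ be a smooth cutoff supported in $B_{R/2}$, with $0\le\chi\le1$, $\chi=1$ on $B_{R/4}$ and $|\nabla\chi|\le C/R$. Put $\tilde v=\chi v$. This function satisfies the bound (6) on all of $\mathbb R^n_+$, so $\tilde v\to U$ in $\mathcal D$ by dominated convergence.

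Let $U_i$ be a bubble minimizing $\|\tilde v-U_{\lambda,\xi}\|$ over a fixed compact neighbourhood of $(\lambda_0,\xi_0)$. Its parameters tend to $(\lambda_0,\xi_0)$, so the minimum is interior. Hence $\psi=\tilde v-U_i$ is orthogonal in $\mathcal D$ to the parameter derivatives of $U_i$. Put

$$
N=\sigma+\|\psi\|\to0 .
$$

Along a subsequence,

$$
\varepsilon/N\to\alpha,\qquad\sigma/N\to\beta,\qquad\psi/N\rightharpoonup w\ \text{ in }\mathcal D,\qquad\text{and}\quad w\perp\mathcal T.
$$

We shall use two more consequences of (2), (6) and dominated convergence, both valid because $(1+|y|)^{2-n}\in L^2$:

$$
t\pi_i\nabla(\tilde v+U_i)\to2t\pi\nabla U,\qquad\varepsilon^{-1}(a-I)\nabla\tilde v\to2t\pi\nabla U\qquad\text{in }L^2. \tag{10}
$$

### Step 4. The Pohozaev identity

Let $Z=y\cdot\nabla v+\frac{n-2}2v$ and $X=Z\,a\nabla v-\frac12(a\nabla v\cdot\nabla v+bv^2)\,y$. By (5),

$$
-\operatorname{div}X=\tfrac12(y\cdot\nabla a)\nabla v\cdot\nabla v+\big(b+\tfrac12y\cdot\nabla b\big)v^2 .
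$$

Let $E$ be the integral of the right side over $B_{R/2}$. On $t=0$ we have $-X_n=(n-2)v^pZ$. Apply the divergence theorem, integrate by parts on $D_{R/2}$, and use $\frac{n-1}{p+1}-\frac{n-2}2=\frac{(n-2)\tau}{2(p+1)}$. The result is

$$
\frac{(n-2)^2\tau}{2(p+1)}\int_{D_{R/2}}v^{p+1}=\int_{S_{R/2}}X\cdot\frac y{|y|}+\frac{(n-2)R}{2(p+1)}\int_{\partial D_{R/2}}v^{p+1}+E. \tag{11}
$$

We evaluate the three terms on the right.

By Step 2, the first term divided by $\sigma^2=R^{2-n}$ tends to the value at $r=\frac12$ of

$$
\int_{S_r}\Big[\Big(r\partial_rW+\frac{n-2}2W\Big)\partial_rW-\frac r2|\nabla W|^2\Big].
$$

The same divergence identity, applied to $W$, shows that this integral is independent of $r$. Inserting $W=\mu r^{2-n}+H$ and letting $r\to0$, we find that it equals $-m$, where

$$
m=\tfrac12(n-2)^2|S_1|\,\mu H(0)\ge0 .
$$

The second term is $O(R^{1-n+(n-2)\tau})=o(\sigma^2)$.

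For the third term, (2) gives

$$
\tfrac12y\cdot\nabla a=\varepsilon t\pi_i+\varepsilon^2\big(2t^2\pi_i^2+T_i(y)\big)+O(\varepsilon^3|y|^3),\qquad b+\tfrac12y\cdot\nabla b=\varepsilon^2V(0)+O(\varepsilon^3|y|).
$$

Using (6), $\varepsilon R\to0$ and dominated convergence, we get

$$
E=\varepsilon\int_{B_{R/2}}t\pi_i\nabla v\cdot\nabla v+\varepsilon^2\kappa+o(\varepsilon^2).
$$

Replacing $v$ by $\tilde v$ here costs $O(\varepsilon R^{3-n})=o(\sigma^2)$. Radial symmetry gives $\int t\pi_i\nabla U_i\cdot\nabla U_i=0$. So, by (10),

$$
\int t\pi_i\nabla\tilde v\cdot\nabla\tilde v=\int t\pi_i\nabla(\tilde v+U_i)\cdot\nabla\psi=\Lambda(\psi)+o(N).
$$

The left side of (11) is at least $c\tau$. Since $\varepsilon\le\sigma\le N$, we conclude that

$$
0\le c\tau\le-m\sigma^2+\varepsilon\Lambda(\psi)+\varepsilon^2\kappa+o(N^2).
$$

This has two consequences:

$$
\tau=O(N^2),\qquad m\beta^2\le\alpha\Lambda(w)+\alpha^2\kappa. \tag{12}
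$$

### Step 5. The equation for the remainder

Let $\varphi\in\mathcal D$ with $\|\varphi\|\le1$. All estimates in this step are uniform in $\varphi$. Testing (5) with $\chi\varphi$ gives

$$
\int a\nabla\tilde v\cdot\nabla\varphi+\int b\tilde v\varphi=(n-2)\int_\partial\chi v^p\varphi+e(\varphi),\qquad e(\varphi)=\int a\nabla\chi\cdot(v\nabla\varphi-\varphi\nabla v).
$$

The Hölder and Sobolev inequalities give $\|\varphi\|_{L^2(B_R)}\le CR$. Together with (6), this yields

$$
|e(\varphi)|\le C\sigma,\qquad\Big|\int b\tilde v\varphi\Big|\le C\varepsilon^2R=o(N).
$$

By (10),

$$
\int a\nabla\tilde v\cdot\nabla\varphi=\int\nabla\tilde v\cdot\nabla\varphi+\varepsilon\Lambda(\varphi)+o(N).
$$

For the boundary term, write

$$
\chi v^p-\tilde v^{p_*}=\chi(v^p-v^{p_*})+(\chi-\chi^{p_*})v^{p_*}.
$$

The first summand is bounded by $\chi\tau|\log v|\max(v^p,v^{p_*})\le C\tau(1+|x|)^{1-n}$. The second is $O(R^{-n})$ and is supported in $D_{R/2}$. So the sum has norm $O(\tau+R^{-n/2})$ in $L^{2(n-1)/n}(\mathbb R^{n-1})$, the dual of $L^{p_*+1}$. This norm is $o(N)$, by (12) and because $R^{-n/2}=\sigma/R$.

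Finally, $(n-2)(\tilde v^{p_*}-U_i^{p_*})=\omega\psi$, where

$$
\omega=n\int_0^1(U_i+s\psi)^{\frac2{n-2}}\,ds\ \longrightarrow\ nU^{\frac2{n-2}}\quad\text{in }L^{n-1}(\mathbb R^{n-1})
$$

by dominated convergence. The Hölder and trace inequalities give $\int_\partial\omega\psi\varphi=n\int_\partial U^{2/(n-2)}\psi\varphi+o(N)$.

Subtracting the weak equation of $U_i$, we obtain

$$
J(\psi,\varphi)=-\varepsilon\Lambda(\varphi)+e(\varphi)+o(N),\qquad|e(\varphi)|\le C\sigma. \tag{13}
$$

### Step 6. The contradiction

For a fixed compactly supported $\varphi$, we have $e(\varphi)=0$ when $i$ is large. Dividing (13) by $N$ and using density, we get $J(w,\cdot)=-\alpha\Lambda$ on $\mathcal D$. Thus (12) becomes

$$
m\beta^2+J(w,w)\le\alpha^2\kappa .
$$

Lemma 5 gives $\alpha=0$ and $w\in\mathcal T$. Since $w\perp\mathcal T$, we have $w=0$, and then $m\beta^2=0$. By (7), either $\beta=\alpha$ or $m>0$. In both cases $\beta=0$.

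It follows that $\|\psi/N\|\to1$ while $\psi/N\rightharpoonup0$. By Lemma 4, $J(\psi/N,\psi/N)\to1$. But (13) with $\varphi=\psi/N$ gives

$$
|J(\psi/N,\psi/N)|\le C\,\frac{\varepsilon+\sigma}N+o(1)\to0 .
$$

This contradiction proves Theorem 1. ∎

## 5. Proof of Theorem 2

By Theorem 1 and the compactness of $\partial M$, all solutions satisfy $u\le C$ on $\partial M$. So (1) is a linear problem with bounded coefficients, and the Harnack inequality gives $\max_Mu\le C\min_Mu\le C'$. Moreover,

$$
Q(M,\partial M)\,\|u\|^2_{L^{p_*+1}(\partial M)}\le\mathcal E(u)=K\int_{\partial M}u^{p+1}\le C\big(\max_Mu\big)^{p-1}\|u\|^2_{L^{p_*+1}(\partial M)} .
$$

Since $Q(M,\partial M)>0$ and $p-1\ge\gamma_0$, this bounds $\max_Mu$ from below, and hence also $\min_Mu$. The Hölder and Schauder estimates now give the $C^{2,\alpha}$ bound. ∎
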